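\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{miao}{Miao's theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Boundary mean curvature and ADM mass]{A short proof of Miao's theorem on boundary mean curvature and ADM mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao proved that if the boundary mean curvature of an asymptotically flat extension of a quasi-convex domain is positive and falls short of the prescribed value somewhere, then one can lower the ADM mass while raising the mean curvature to within $\epsilon$ of that value. We prove this using one explicit change of metric in a collar and one harmonic function. The proof attains the prescribed mean curvature exactly and needs no hypothesis on the intrinsic curvature of the boundary.
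\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth connected manifold of dimension $n\ge3$ with nonempty compact boundary $\Sigma$. We use the conventions of \cite{Miao}. A smooth metric $g$ on $M$ is \emph{asymptotically flat} if, outside a compact set, $M$ is identified with the exterior of a ball in $\mathbb R^n$ and, with $r=|x|$,
\begin{equation}\label{af}
|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial^2g_{ij}|=O(r^{-p}),\qquad R_g=O(r^{-q})
\end{equation}
for some $p>\frac{n-2}{2}$ and $q>n$. Here $R_g$ is the scalar curvature. The ADM mass is
\[
m(g)=\frac1{4\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}\,d\mu ,
\]
where $S_r$ is the coordinate sphere, $d\mu$ is its Euclidean area element, and $\omega_{n-1}$ is the area of the unit sphere. We write $H_g$ for the mean curvature of $\Sigma$ with respect to the unit normal $\nu$ pointing into $M$. Thus $H_g=n-1$ for the exterior of the Euclidean unit ball.

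Fix a metric $\gamma$ on $\Sigma$. Call $g$ \emph{admissible} if it is asymptotically flat, induces $\gamma$ on $\Sigma$, and has $R_g\ge0$ and $H_g>0$. The main result of \cite{Miao}, Theorem 3.1 there, is as follows.

\begin{miao}
Let $(\Sigma,\gamma)$ be the boundary of a compact domain in an asymptotically flat manifold of nonnegative scalar curvature, with outward mean curvature $h>0$. Suppose that $\gamma$ has positive scalar curvature. Let $g$ be admissible, with $H_g\le h$ and $H_g\not\equiv h$. Then for every $\epsilon>0$ there is an asymptotically flat $(\bar M,\bar g)$ with boundary $(\Sigma,\gamma)$ such that
\[
R_{\bar g}\ge0,\qquad h-\epsilon\le H_{\bar g}\le h,\qquad m(\bar g)<m(g).
\]
\end{miao}

We prove the following statement, which contains it.

\begin{theorem}\label{main}
Let $g$ be admissible, and let $h\in C^\infty(\Sigma)$ satisfy $H_g\le h$ and $H_g\not\equiv h$. Then $M$ carries an admissible metric $\bar g$ with
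\[
H_{\bar g}=h\qquad\text{and}\qquad m(\bar g)<m(g).
\]
\end{theorem}

Thus one may take $\epsilon=0$, the metric $\gamma$ is arbitrary, and $(\Sigma,\gamma,h)$ need not bound a domain.

\subsection*{Previous work}
After a preliminary conformal change, Miao solves Bartnik's nonlinear parabolic equation \cite{Bartnik} for a scalar-flat metric $u^2dt^2+\gamma_t$ on a collar of $\Sigma$. Positive scalar curvature of $\gamma$ is used in a maximum principle for $u$. The collar meets the rest of the manifold in a corner, which he mollifies as in \cite{corners}. Two more conformal changes follow. A compactness argument, which ends with another result of \cite{corners}, then shows that the decrease in mass survives the approximations.

We know of no other published proof of the full statement, but there are several related results in dimension three. Anderson and Jauregui \cite[Theorem 1.1]{AJ} proved its main consequence, that a Bartnik mass minimizer has $H_g=h$, without assuming positive Gauss curvature. They use Lagrange multipliers on a Banach manifold of metrics. They also show that extendability of boundary data is preserved when the mean curvature is raised \cite[Section 3]{AJ}. Jauregui \cite[Theorem 3]{Jauregui}, using \cite{BMN}, and McCormick \cite{McCormick}, using gluing under a convexity condition, close the gap between $H_g$ and $h$ with an arbitrarily small change of mass; these results do not assert a decrease. The general boundary deformations of \cite{BMN,BH} may lose a little scalar curvature, so they do not apply directly when one knows only that $R_g\ge0$.

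\subsection*{What is new}
The collar metric need not be scalar-flat, so a supersolution of Bartnik's equation is enough. Lemma~\ref{collar} writes one down. It equals $1$ near the far end of the collar, so it creates no corner and no negative scalar curvature, and it leaves the mass unchanged. The parabolic theory, the mollification and the compactness argument all disappear. We use no positive mass, gluing or deformation theorem. The only differential equation solved is a single Dirichlet problem for the Laplacian.

The ansatz $u^2dt^2+\gamma_t$ comes from \cite{Bartnik,ShiTam}, and the plan of trading the mean curvature gap for interior scalar curvature is Miao's. A function $u(t)$ built from $e^{-1/t}$ is used to create positive scalar curvature in \cite[Lemma 9]{Jauregui}. Our $u$ also varies along $\Sigma$, which lets it handle a gap that vanishes on part of $\Sigma$. Lemma~\ref{conformal} is a variant of a standard conformal argument (compare \cite{SY} and \cite[Proposition 3.4]{Miao}), and we prove it in full.

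\section{Raising the mean curvature}

Let $F(z)=e^{-1/z}$ for $z>0$ and $F(z)=0$ for $z\le0$. Then $F$ is smooth, $0\le F<1$, and $F(z)\le z$ for $z\ge0$. For $z>0$ we have $F'=z^{-2}F>0$ and $F''+F'=z^{-4}(1-z)^2F$. Hence, on all of $\mathbb R$,
\begin{equation}\label{F}
F'\ge0,\qquad F=z^2F',\qquad F''\ge-F'.
\end{equation}

\begin{lemma}\label{collar}
Let $g$ be admissible and let $f\in C^\infty(\Sigma)$. There is an admissible metric $\tilde g$ with
\[
m(\tilde g)=m(g),\qquad H_{\tilde g}=\frac{H_g}{1-F(f)},
\]
and with $R_{\tilde g}>0$ at every point of $\Sigma$ where $f>0$.
\end{lemma}

\begin{proof}
Write $g=dt^2+\gamma_t$ on a collar $N=\Sigma\times[0,\sigma]$, where $t$ is the distance to $\Sigma$. Let $A_t$, $H_t$, $R_t$, $\nabla_t$, $\Delta_t$ be the second fundamental form, mean curvature, scalar curvature, gradient and Laplacian of the slice $\Sigma\times\{t\}$. Take $\sigma$ so small that $H_t>0$ on $N$.

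For a function $u>0$ on $N$, put $\tilde g=u^2dt^2+\gamma_t$. In this metric the slices have second fundamental form $A_t/u$ and mean curvature $H_t/u$. The Gauss equation and the variation formula for mean curvature give
\[
R_{\tilde g}=R_t-u^{-2}\bigl(H_t^2+|A_t|^2\bigr)-2u^{-1}\Delta_tu-2u^{-1}\partial_t(H_t/u).
\]
Subtracting $u^{-2}$ times the same identity for $g$, we get
\begin{equation}\label{R}
\tfrac12u^3R_{\tilde g}=\tfrac12uR_g+H_t\,\partial_tu-u^2\Delta_tu-\tfrac12u(1+u)(1-u)R_t .
\end{equation}

Since $N$ is compact, there is a constant $K>0$ such that
\begin{equation}\label{K}
K\sigma>f\qquad\text{and}\qquad KH_t>|\nabla_tf|^2+|\Delta_tf|+f^2|R_t|\qquad\text{on }N.
\end{equation}
Define
\[
\boxed{\,u(x,t)=1-F(z),\qquad z=f(x)-Kt.\,}
\]
Then $0<u\le1$, and $u=1$ near $t=\sigma$. So $\tilde g$ extends by $g$ to a smooth asymptotically flat metric on $M$ with the same mass. On $\Sigma$ it induces $\gamma$ and has mean curvature $H_g/(1-F(f))>0$.

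By \eqref{F}, and because $0<z\le f$ wherever $F'(z)\ne0$,
\begin{align*}
\partial_tu&=KF'(z),\\
-\Delta_tu&=F''(z)|\nabla_tf|^2+F'(z)\Delta_tf\ \ge\ -\bigl(|\nabla_tf|^2+|\Delta_tf|\bigr)F'(z),\\
1-u&=z^2F'(z)\ \le\ f^2F'(z).
\end{align*}
Insert these in \eqref{R}, using $R_g\ge0$ and $0<u\le1$:
\[
\tfrac12u^3R_{\tilde g}\ \ge\ \bigl(KH_t-|\nabla_tf|^2-|\Delta_tf|-f^2|R_t|\bigr)F'(z).
\]
By \eqref{K}, the right side is nonnegative, and it is positive where $z>0$.
\end{proof}

\section{Lowering the mass}

\begin{lemma}\label{conformal}
Let $g$ be admissible, with $R_g>0$ at some point. There is an admissible metric $\hat g$ with $m(\hat g)<m(g)$ and with $H_{\hat g}<H_g$ everywhere on $\Sigma$.
\end{lemma}

\begin{proof}
Choose a small closed coordinate ball $B\subset M\setminus\Sigma$ on which $R_g>0$. Let $v$ be the harmonic function on $M\setminus B$ with $v=1$ on $\partial B$, $v=0$ on $\Sigma$, and
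\begin{equation}\label{decay}
|v|+r|\partial v|+r^2|\partial^2v|=O(r^{2-n}).
\end{equation}
(Its standard construction is recalled in the appendix.) Since $M\setminus B$ is connected, the strong maximum principle gives $v>0$ off $\Sigma$, and Hopf's lemma gives $\partial_\nu v>0$ on $\Sigma$.

The outward flux $\Phi$ of $\nabla v$ through $S_r$ is the same for all large $r$, and it is negative. Indeed, fix a large sphere $S_r$ and a regular value $c$ of $v$ with $0<c<\min_{S_r}v$. The part of $\{v\ge c\}$ on or outside $S_r$ is compact, and it is bounded by $S_r$ and a nonempty hypersurface $L\subset\{v=c\}$. The divergence theorem gives $\Phi=-\int_L|\nabla v|<0$.

Extend $v$ smoothly over $B$ in any way. For small $s>0$ put
\[
w=1-sv>0,\qquad \hat g=w^{\frac4{n-2}}g,\qquad a=\tfrac{n-1}{n-2}.
\]
Then $\hat g$ induces $\gamma$ on $\Sigma$, and the conformal change formulas read
\[
R_{\hat g}=w^{-\frac{n+2}{n-2}}\bigl(wR_g+4as\,\Delta_gv\bigr),\qquad H_{\hat g}=H_g-2as\,\partial_\nu v .
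\]
We have $\Delta_gv=0$ outside $B$ and $R_g>0$ on the compact set $B$. So $R_{\hat g}\ge0$ and $0<H_{\hat g}<H_g$ when $s$ is small. By \eqref{decay} and the formula for $R_{\hat g}$, the metric $\hat g$ satisfies \eqref{af} with exponents $\min\{p,n-2\}$ and $q$. Hence it is admissible. Finally, \eqref{af} and \eqref{decay} give
\[
\sum_i(\partial_i\hat g_{ij}-\partial_j\hat g_{ii})=\sum_i(\partial_ig_{ij}-\partial_jg_{ii})+4as\,\partial_jv+o(r^{1-n}),
\]
and therefore $m(\hat g)=m(g)+as\,\Phi/\omega_{n-1}<m(g)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{Step 1.} The function $f=1-H_g/h$ satisfies $0\le f<1$ and is positive somewhere. Lemma~\ref{collar} gives an admissible $g_1$ with $m(g_1)=m(g)$, with $R_{g_1}>0$ somewhere, and with
\[
H_{g_1}=\frac{H_g}{1-F(f)}\le\frac{H_g}{1-f}=h .
\]

\emph{Step 2.} Lemma~\ref{conformal}, applied to $g_1$, gives an admissible $g_2$ with $m(g_2)<m(g)$ and $0<H_{g_2}<h$ everywhere.

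\emph{Step 3.} Since these inequalities are strict, $f_2=-1/\log(1-H_{g_2}/h)$ is smooth and positive, and $1-F(f_2)=H_{g_2}/h$. Lemma~\ref{collar}, applied to $g_2$ and $f_2$, gives an admissible $\bar g$ with $H_{\bar g}=h$ and $m(\bar g)=m(g_2)<m(g)$. \qed

\begin{remark}
Like Miao's theorem, Theorem~\ref{main} involves no condition on horizons. For the application to Bartnik's minimization problem, note that Steps 1 and 2 can be made arbitrarily small. Replacing $(f,K)$ by $(\lambda f,\lambda K)$ with $0<\lambda\le1$ preserves \eqref{K} and the inequality $H_{g_1}\le h$, and $u\to1$ smoothly as $\lambda\to0$. We may assume $p\le n-2$. Taking first $\lambda$ and then $s$ small makes $g_2$ as close to $g$ as we like in the weighted $C^2$ norm corresponding to \eqref{af}. So if $g$ minimizes mass among admissible metrics with mean curvature at most $h$, subject to any further condition that is open in this norm, then $H_g=h$.
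\end{remark}

\section*{Appendix: the harmonic function}

We recall why $v$ exists under the decay assumption \eqref{af}. The tools are the Dirichlet problem on compact domains, the maximum principle and the Schauder estimates \cite[Chapters 3 and 6]{GT}.

Fix $0<\tau<p$ and put $b(r)=r^{2-n}-r^{2-n-\tau}$. Then
\[
\Delta_gb=-\tau(n-2+\tau)r^{-n-\tau}+O(r^{-n-p}),
\]
so $b$ is positive and superharmonic for $r\ge r_0$, where $r_0$ is large and $B$ lies inside $S_{r_0}$. For $j>r_0$, let $v_j$ be harmonic on the part of $M\setminus B$ inside $S_j$, with $v_j=1$ on $\partial B$ and $v_j=0$ on $\Sigma\cup S_j$. By the maximum principle, $0\le v_j\le v_{j+1}\le1$, and $v_j\le b/b(r_0)$ for $r_0\le r\le j$. By the Schauder estimates, $v_j$ converges smoothly on compact sets, up to $\Sigma\cup\partial B$, to a harmonic function $v=O(r^{2-n})$ with the required boundary values. Finally, rescale the ball of radius $|x|/2$ about a distant point $x$ to unit size. By \eqref{af}, the rescaled Laplace equation is uniformly elliptic with coefficients uniformly bounded in $C^1$. The interior Schauder estimate then gives \eqref{decay}.

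\end{document}
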